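\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\newcommand{\oZ}{\overline{Z}}

\begin{document}

\title[Cancellation in GK-dimension one]
{Zariski cancellation problem for algebras of Gelfand-Kirillov dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all affine prime $\Bbbk$-algebras of Gelfand-Kirillov
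dimension one are cancellative if and only if $\Bbbk$ has characteristic
zero, or has characteristic $p$ and $[\Bbbk:\Bbbk^p]\leq p$. Primeness can
be dropped if and only if $\Bbbk$ has characteristic zero.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field. Algebras and their isomorphisms are over $\Bbbk$
unless another base is named, and {\it affine} means finitely generated.
An algebra $A$ is {\it cancellative} if $A[t]\cong B[s]$ forces $A\cong B$.
It is {\it strongly cancellative} if the same is true for any finite number
of central variables. The study of these properties for noncommutative
algebras was revived by Bell-Zhang \cite{BZ}; see \cite{HTW} for a survey.

By a theorem of Abhyankar-Eakin-Heinzer \cite{AEH}, affine commutative
domains of dimension one are strongly cancellative. Lezama-Wang-Zhang asked
for a noncommutative version in terms of Gelfand-Kirillov dimension
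(GK-dimension for short).

\begin{question}\cite[Question 0.5]{LWZ}
\label{que0.1}
Must an affine prime $\Bbbk$-algebra of GK-dimension one be cancellative?
\end{question}

They proved that the answer is yes when $\Bbbk$ is algebraically closed
\cite[Theorem 0.6]{LWZ}, and Lu-Wu-Zhang gave a Morita version under the
same hypothesis \cite{LuWZ}. Bell-Hamidizadeh-Huang-Venegas
\cite[Theorem 1.1]{BHHV} obtained a positive answer for domains in
characteristic zero, leaving strong cancellation open. They also found, for
each prime $p$, a counterexample over a rational function field in $p^2-1$
variables over ${\mathbb F}_p$.

Our first goal is to answer Question \ref{que0.1} for every field.

\begin{theorem}
\label{thm0.2}
The following conditions on $\Bbbk$ are equivalent.
\begin{enumerate}
\item[(1)]
Every affine prime $\Bbbk$-algebra of GK-dimension one is cancellative.
\item[(2)]
Every affine semiprime $\Bbbk$-algebra of GK-dimension at most one is
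strongly cancellative.
\item[(3)]
Either ${\rm char}\,\Bbbk=0$, or ${\rm char}\,\Bbbk=p>0$ and
$[\Bbbk:\Bbbk^p]\leq p$.
\end{enumerate}
\end{theorem}

Condition (3) holds for all perfect fields, and also for all global and
local fields. For instance, the answer to Question \ref{que0.1} is yes over
${\mathbb F}_p(a)$ and no over ${\mathbb F}_p(a,b)$. The hardest case is
$[\Bbbk:\Bbbk^p]=p$, where $\Bbbk[x]$ has many Azumaya algebras that do not
come from $\Bbbk$.

Our second goal is to allow nilpotent ideals.

\begin{theorem}
\label{thm0.3}
The following conditions on $\Bbbk$ are equivalent.
\begin{enumerate}
\item[(1)]
Every affine commutative $\Bbbk$-algebra of GK-dimension one is
cancellative.
\item[(2)]
Every affine $\Bbbk$-algebra of GK-dimension at most one is strongly
cancellative.
\item[(3)]
${\rm char}\,\Bbbk=0$.
\end{enumerate}
\end{theorem}

The algebras in (2) need not be semiprime, noetherian, or finite over their
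centers.

Our third goal concerns algebras in which only the center $Z(A)$ is small.
Algebras with zero-dimensional center are strongly cancellative; see
\cite{BR}, \cite[Theorem 4.2]{LWZ} and \cite[Corollary 0.6]{TZZ}.
Tang-Venegas-Zhang conjectured that, in characteristic zero, an affine
noetherian prime algebra with $\GKdim Z(A)\leq 1$ is cancellative
\cite[Conjecture 0.4(1)]{TVZ}. We prove the graded case.

\begin{theorem}
\label{thm0.4}
Suppose ${\rm char}\,\Bbbk=0$. Let $A$ be an ${\mathbb N}$-graded algebra
with $\dim A_0<\infty$. If $Z(A)$ has GK-dimension at most one and has
finitely many minimal primes, then $A$ is strongly cancellative.
\end{theorem}

The condition on minimal primes is automatic when $A$ is prime or left
noetherian. The closest earlier result is \cite[Theorem 0.3]{TVZ}. There
$A$ is a noetherian connected graded domain of finite global dimension,
generated in degree one, and $A/(z)$ is required to have infinite global
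dimension for all homogeneous central $z$ of positive degree. We do not
settle the ungraded conjecture. For two-dimensional centers, Example
\ref{ex5.1} gives a non-cancellative affine noetherian domain with center
${\mathbb C}[z,x]$. This disproves \cite[Conjecture 2.10]{BHHV}.

Section 1 reduces the problem to the case in which the center, modulo
nilpotents, is a polynomial ring in one variable. Sections 2 and 3 treat
that case in characteristic zero and in positive characteristic
respectively. Theorems \ref{thm0.2}, \ref{thm0.3} and \ref{thm0.4} are
proved in Section 4. Section 5 contains the example just mentioned and some
open questions.

\section{Definitions and Preliminaries}
\label{sec1}

We use the following two theorems throughout.

\begin{theorem}\cite{SSW}
\label{thm1.1}
Let $A$ be an affine algebra of GK-dimension at most one, with prime
radical $N$. Then $N$ is nilpotent and $A/N$ is a finite module over its
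center.
\end{theorem}

By the Artin-Tate lemma the center of $A/N$ is then affine. Hence $A/N$ is
noetherian and $A$ has finitely many minimal primes. These contract to
primes of $Z(A)$ with nilpotent intersection, so $Z(A)$ also has finitely
many minimal primes.

\begin{theorem}\cite[Theorem 3.3]{AEH}
\label{thm1.2}
Let $S$ be a commutative domain of transcendence degree one over $\Bbbk$,
and let $K$ be the algebraic closure of $\Bbbk$ in $S$. If
$S[t_1,\dots,t_n]=T[s_1,\dots,s_n]$ and $S\neq T$, then both $S$ and $T$
are polynomial rings in one variable over $K$.
\end{theorem}

We treat an isomorphism of polynomial extensions as an identification
\begin{equation}
\label{E1}\tag{E1.2.1}
R=A[t_1,\dots,t_n]=B[s_1,\dots,s_n],
\end{equation}
abbreviated to $R=A[\ut]=B[\us]$. Write $\oZ(A)$ for $Z(A)$ modulo its
nilradical. Then $Z(R)=Z(A)[\ut]=Z(B)[\us]$, and
$$C:=\oZ(R)=\oZ(A)[\ut]=\oZ(B)[\us].$$
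The central idempotents of an ${\mathbb N}$-graded algebra have degree zero
\cite[Lemma 1.5]{LWZ}. So $A$, $B$ and $R$ have the same central
idempotents. If $Z(A)$ has finitely many minimal primes, then \eqref{E1} is
therefore a finite product of identifications $A_i[\ut]=B_i[\us]$ with each
$A_i$ indecomposable.

The next two lemmas are known; see \cite{BR}, \cite[Section 3]{LWZ} and
\cite[Theorem 2.1]{TZZ}. We include the short proofs.

\begin{lemma}
\label{lem1.3}
Let $S$ be a commutative ring. An $S$-algebra endomorphism $\phi$ of
$S[\us]$ that is bijective modulo the nilradical of $S$ is bijective.
\end{lemma}

\begin{proof}
Lift the inverse of the reduction of $\phi$ to an endomorphism $\psi$. There
is a finitely generated nil ideal $I\subseteq S$ such that the $S$-linear
maps $\phi\psi-1$ and $\psi\phi-1$ have images in $I[\us]$. Since $I$ is
nilpotent, so are these maps. Hence $\phi\psi$ and $\psi\phi$ are bijective.
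\end{proof}

\begin{lemma}
\label{lem1.4}
If $\oZ(A)=\oZ(B)$ as subrings of $C$, then $A\cong B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.3}, $s_i\mapsto t_i$ defines a $Z(B)$-automorphism of
$Z(B)[\us]$. Tensoring with $B$ over $Z(B)$ extends it to $R$. Thus
$B\cong R/(\us)\cong R/(\ut)\cong A$.
\end{proof}

\begin{definition}
\label{def1.5}
The identification \eqref{E1} is {\it exceptional} if $\oZ(A)=K[x]$ and
$\oZ(B)=K[y]$, where $K$ is an algebraic field extension of $\Bbbk$ and
$x,y\in C$ are algebraically independent over $K$.
\end{definition}

\begin{lemma}
\label{lem1.6}
Suppose that \eqref{E1} is exceptional.
\begin{enumerate}
\item[(1)]
If $I\subseteq K[x]$ and $J\subseteq K[y]$ are ideals with $IC=JC$, then
$I=0$ or $I=K[x]$.
\item[(2)]
If $A$ is a polynomial extension $D[\xi]$, where $\xi\in Z(A)$ lifts $x$,
then $A\cong B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Generators $f(x)$ of $I$ and $g(y)$ of $J$ differ by a factor in
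$C^\times=K^\times$. Algebraic independence makes both of them constant.

(2) (For $Z(D)=\Bbbk$, compare \cite[Lemma 3.2]{TVZ}.) We have
$K[x]=\oZ(D)[x]$, with $x$ an indeterminate over $\oZ(D)$. So $\oZ(D)$ is
algebraic over $\Bbbk$ and contains all units of $K[x]$, whence $\oZ(D)=K$.
Lift $y$ to $\eta\in Z(B)$. Since $K[x,\ut]=K[y,\us]$, Lemma \ref{lem1.3}
shows that $\eta,s_1,\dots,s_n$ is a system of variables for
$Z(R)=Z(D)[\xi,\ut]$ over $Z(D)$. Thus $R=D[\eta,\us]$ and
$B\cong R/(\us)\cong D[\eta]\cong A$.
\end{proof}

\begin{proposition}
\label{pro1.7}
Suppose that $A$ is indecomposable, and that $Z(A)$ has GK-dimension at most
one and finitely many minimal primes. Then $A\cong B$ or \eqref{E1} is
exceptional.
\end{proposition}

\begin{proof}
Put $S=\oZ(A)$ and $T=\oZ(B)$. The minimal primes of $C$ are $P_iC=P_i'C$
for $1\leq i\leq r$, where the $P_i$ and the $P_i'$ are the minimal primes
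of $S$ and $T$. Put $S_i=S/P_i$ and $T_i=T/P_i'$. Then
$C/P_iC=S_i[\ut]=T_i[\us]$, and both $S_i$ and $T_i$ are algebraically
closed in this domain.

Suppose $S_i=T_i$ for every $i$. Expand an element of $S$ in $T[\us]$. Its
coefficients in positive degree lie in $\bigcap_i P_i'=0$. So $S\subseteq T$,
and $S=T$ by symmetry. Lemma \ref{lem1.4} gives $A\cong B$.

Otherwise, say $S_1\neq T_1$. These domains have the same transcendence
degree. It is not zero, since both would then be the algebraic closure of
$\Bbbk$ in $C/P_1C$. By Theorem \ref{thm1.2}, $S_1=K[x]$ and $T_1=K[y]$. As
these subrings are distinct and algebraically closed in $C/P_1C$, the
elements $x,y$ are algebraically independent.

It remains to show that $r=1$. If $r>1$, the images of $\bigcap_{i>1}P_i$
in $S_1$ and of $\bigcap_{i>1}P_i'$ in $T_1$ are nonzero and generate the
same ideal of $C/P_1C$. Lemma \ref{lem1.6}(1), applied to
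$S_1[\ut]=T_1[\us]$, gives $P_1+\bigcap_{i>1}P_i=S$. Hence $S$ has a
nontrivial idempotent. It lifts to $Z(A)$, a contradiction.
\end{proof}

\section{Derivations control cancellation in characteristic zero}
\label{sec2}

In this section ${\rm char}\,\Bbbk=0$. The proof of
\cite[Theorem 1.1(a)]{BHHV} rests on a slice theorem for locally nilpotent
derivations. We produce a derivation that need not be locally nilpotent,
and then show that for finite $\Bbbk[x]$-algebras this suffices.

\begin{lemma}
\label{lem2.1}
Suppose that \eqref{E1} is exceptional, and let $\xi\in Z(A)$ be any lift of
$x$. Then $A$ has a $\Bbbk$-derivation $\delta$ with $\delta(\xi)=1$.
\end{lemma}

\begin{proof}
The $\Bbbk$-derivations $\delta$ of $A$ preserve $Z(A)$ and form a
$Z(A)$-module. So the images in $K[x]$ of all the elements $\delta(\xi)$
form an ideal $(f)$.

Since $x\in K[y,\us]\setminus K[y]$, there is a $j$ with
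$\partial x/\partial s_j\neq 0$. Apply the derivation
$\partial/\partial s_j$ of $R=B[\us]$ to $a\in A$ and expand in monomials in
$\ut$:
$$\partial a/\partial s_j=\sum_\nu \delta_\nu(a)\,\ut^{\nu},
\qquad \delta_\nu(a)\in A.$$
Each $\delta_\nu$ is a derivation of $A$. Taking $a=\xi$, we see that
$f(x)$ divides $\partial x/\partial s_j$ in $C$. The latter is nonzero and
has smaller $s_j$-degree than $x$, so $f\in K^\times$. Thus $\delta(\xi)$
is a unit of $Z(A)$ for some $\delta$, and $\delta(\xi)^{-1}\delta$ is the
required derivation.
\end{proof}

Raghunathan-Ramanathan \cite{RR} proved that, for a connected reductive
$\Bbbk$-group $G$, a $G$-torsor over ${\mathbb A}^1_\Bbbk$ that becomes
trivial over the separable closure of $\Bbbk$ is pulled back from
$\Spec\Bbbk$. In characteristic zero the hypothesis always holds. Indeed,
over $\overline{\Bbbk}$ the torsor is generically trivial by Steinberg's
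theorem \cite{St}. It therefore reduces to a Borel subgroup, and torsors on
the line under ${\mathbb G}_m$ and ${\mathbb G}_a$ are trivial. We need the
following well-known consequence.

\begin{lemma}
\label{lem2.2}
Let $G$ be a linear algebraic $\Bbbk$-group and let
$X\to{\mathbb A}^1_\Bbbk$ be a $G$-torsor. If $X$ has a $\Bbbk$-point over
$0$, then it has a section.
\end{lemma}

\begin{proof}
The cover $X/G^\circ\to{\mathbb A}^1$ is finite \'etale, so over
$\overline{\Bbbk}$ it is a disjoint union of copies of the line. The copy
through the given point is Galois stable and defines a section over
$\Bbbk$. Replacing $X$ by the preimage of this section, we may assume that
$G$ is connected.

Let $G_u$ be the unipotent radical. The $G/G_u$-torsor $X/G_u$ is pulled
back from $\Bbbk$ and has a $\Bbbk$-point, so it has a section. The preimage
of that section is a $G_u$-torsor over an affine scheme. It is trivial,
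because $G_u$ is an iterated extension of copies of ${\mathbb G}_a$.
\end{proof}

\begin{proposition}
\label{pro2.3}
Let $A$ be a $\Bbbk[x]$-algebra that is finitely generated as a module.
Suppose $A$ has a $\Bbbk$-derivation $\delta$ with $\delta(x)=1$. Then
$A\cong D[x]$ as $\Bbbk[x]$-algebras, where $D=A/xA$.
\end{proposition}

\begin{proof}
Step 1: $A$ is free. Let $M$ be any $\Bbbk[x]$-module with an additive map
$\nabla:M\to M$ such that $\nabla(fm)=f'm+f\nabla(m)$. If $fm=0$, then
$f^2\nabla(m)=0$. So $\nabla$ preserves the torsion submodule $M_0$. If
$fM_0=0$, the same rule now gives $f'M_0=0$. Hence
\begin{equation}
\label{E2}\tag{E2.3.1}
\text{if $M_0$ is killed by a nonzero polynomial, then $M_0=0$.}
\end{equation}
In particular, $A$ is a free $\Bbbk[x]$-module, say of rank $r$.

For a commutative $\Bbbk[x]$-algebra $S$, let $X(S)$ be the set of
$S$-algebra isomorphisms $D\otimes_\Bbbk S\to A\otimes_{\Bbbk[x]}S$. This
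functor is represented by a closed subscheme $X=\Spec O$ of $GL_r$ over
$\Bbbk[x]$. It has a $\Bbbk$-point over $0$.

Step 2: $X$ is flat over ${\mathbb A}^1$. Let $\epsilon^2=0$, and define
$\iota,\iota':\Bbbk[x]\to O[\epsilon]$ by $\iota(x)=x$ and
$\iota'(x)=x+\epsilon$. The ring homomorphism
$$A\to A\otimes_{\iota}O[\epsilon],\qquad
a\mapsto a\otimes 1+\delta(a)\otimes\epsilon,$$
sends $x$ to $x+\epsilon$. So it induces a map of $O[\epsilon]$-algebras
$A\otimes_{\iota'}O[\epsilon]\to A\otimes_{\iota}O[\epsilon]$. This map of
free modules is the identity modulo $\epsilon$, hence bijective.

Compose its inverse with the universal isomorphism. We obtain a point of
$X$ with values in $(O[\epsilon],\iota')$ that reduces to the universal
point modulo $\epsilon$. Such a point is a homomorphism
$O\to O[\epsilon]$ of the form $g\mapsto g+\nabla(g)\epsilon$, where
$\nabla$ is a $\Bbbk$-derivation with $\nabla(x)=1$. The $\Bbbk[x]$-torsion
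of $O$ is a finitely generated ideal, so one nonzero polynomial kills it.
By \eqref{E2}, $O$ is torsion-free, hence flat.

Step 3: $X\to{\mathbb A}^1$ is surjective. For this step we may assume that
$\Bbbk$ is algebraically closed. Write $A_c=A/(x-c)A$ for $c\in\Bbbk$. By
Step 2 the image of $X$ is open, and it contains $0$. So $A_d\cong A_0$ for
all but finitely many $d$. Using $x-c$ in place of $x$, we also get
$A_d\cong A_c$ for all but finitely many $d$. Thus $A_c\cong A_0$ for every
$c$.

Therefore $X$ is faithfully flat and of finite type over ${\mathbb A}^1$,
so it is a torsor under the automorphism group scheme of $D$. That is a
linear algebraic group. Lemma \ref{lem2.2} gives an element of
$X(\Bbbk[x])$.
\end{proof}

\section{Brauer classes and cancellation}
\label{sec3}

In this section $K$ is a field of characteristic $p>0$. Given
$\alpha\in\Br(K[x])$ and an element $\xi$ of a commutative $K$-algebra $S$,
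let $\alpha(\xi)\in\Br(S)$ be the image of $\alpha$ under $x\mapsto\xi$. We
call $\alpha$ {\it constant} if it comes from $\Br(K)$.

For a commutative ${\mathbb F}_p$-algebra $S$ and for $f\in S$,
$b\in S^\times$, put
$$[f,b)=S\langle U,V\rangle/(U^p-U-f,\ V^p-b,\ UV-VU-V).$$
This is an Azumaya algebra of rank $p^2$. Its Brauer class, also written
$[f,b)$, is additive in $f$ and multiplicative in $b$. For $g\in S$,
Jacobson's formula gives $(U+gV)^p=U^p+bg^p+gV$. So the substitutions
$U\mapsto U+g$ and $U\mapsto U+gV$ yield $S$-algebra isomorphisms
\begin{equation}
\label{E3}\tag{E3.0.1}
[f+g^p-g,\,b)\cong[f,b)\cong[f+bg^p,\,b).
\end{equation}
We recall three standard facts. Differentials are taken over
${\mathbb F}_p$.

\begin{enumerate}
\item[(B1)]
The map $\Br(K[x])\to\Br(K(x))$ is injective. If $K$ is perfect, every class
in $\Br(K[x])$ is constant \cite[Theorems 7.2 and 7.5]{AG}. Consequently,
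for any $K$, the class $\alpha-\alpha(0)$ is split by a finite purely
inseparable extension of $K$, and so has $p$-power order.
\item[(B2)]
For a field $F$ of characteristic $p$ there is a natural surjective
homomorphism $\Omega^1_F\to\Br(F)[p]$, written $\omega\mapsto[\omega]$, that
kills exact forms and sends $f\,db/b$ to $[f,b)$ \cite[Section 9.2]{GS}.
Each class in $\Br(K[x])[p]$ is $[\omega]$ for some
$\omega\in\Omega^1_{K[x]}$. Indeed, up to sign the map is the composite of
the boundary maps of the \'etale exact sequences
$$0\to\Omega^1_{\log}\to\Omega^1\to\Omega^1/d{\mathcal O}\to0,\qquad
0\to{\mathbb G}_m\xrightarrow{p}{\mathbb G}_m\to\Omega^1_{\log}\to0$$
of \cite[Chapter 0, Section 2]{Il}. These are exact on $\Spec K[x]$ as well,
and there quasi-coherent sheaves have no higher cohomology.
\item[(B3)]
For a Witt vector $w\in W_2(S)$ and $b\in S^\times$, let $[w,b)\in\Br(S)$ be
the class of the cyclic algebra given by $b$ and the Artin-Schreier-Witt
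extension attached to $w$; see \cite{Wi}. It is natural in $S$ and additive
in $w$. It vanishes on $({\rm Frob}-1)W_2(S)$, and $[(0,f),b)=[f,b)$. In
particular $p\,[(f,0),b)=[f^p,b)=[f,b)$.
\end{enumerate}

\begin{lemma}
\label{lem3.1}
Let $\gamma\in\Br(K)$.
\begin{enumerate}
\item[(1)]
If $a\in K\setminus K^p$, $c\in K^\times$ and $d\in K$, then the
$K[x]$-algebra $[cx+d,a)$ is a domain. In particular its class is nonzero.
\item[(2)]
Let $\alpha=\gamma$, or let $\alpha=\gamma+[cx,a)$ with $a,c$ as in
{\rm(1)}. Then any two Azumaya $K[x]$-algebras of class $\alpha$ and of the
same rank are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Eliminating $x=(U^p-U-d)/c$ identifies the algebra with the Ore
extension $L[U;V\frac{d}{dV}]$ of the field $L=K[V]/(V^p-a)$.

(2) Let $\Gamma$ be the division algebra of class $\gamma$. In the first
case put $\Lambda=\Gamma[x]$. In the second case $\Gamma\otimes_K[cx,a)$ is
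an Ore extension, by a derivation, of $\Gamma\otimes_KL=M_r(\Delta)$, where
$\Delta$ is a division ring. Every derivation of $M_r(\Delta)$ is the sum of
an inner derivation and a derivation of $\Delta$ applied entrywise. Hence
$\Gamma\otimes_K[cx,a)=M_r(\Lambda)$ with $\Lambda=\Delta[U';\delta']$.

In both cases $\Lambda$ is a left and right principal ideal domain of class
$\alpha$. Any Azumaya algebra in this class is $K[x]$-isomorphic to
$\End_\Lambda(P)$ for a finitely generated projective right module $P$.
Since $P$ is free, this is $M_j(\Lambda)$, and the rank determines $j$.
\end{proof}

In Definition \ref{def3.2} through Proposition \ref{pro3.5} we assume that
$[K:K^p]=p$ and fix $a\in K\setminus K^p$. Then
$K=\bigoplus_{i=0}^{p-1}K^pa^i$. Let $\partial$ be the $K^p$-linear
derivation of $K$ with $\partial(a)=a$. We have
\begin{equation}
\label{E4}\tag{E3.1.1}
db=\partial(b)\frac{da}{a}\quad(b\in K),\qquad \ker\partial=K^p,\qquad
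K=K^p\oplus\partial(K).
\end{equation}
Every $\omega\in\Omega^1_{K[x]}$ is uniquely of the form
$f\,\frac{da}{a}+g\,dx$ with $f,g\in K[x]$. Its {\it weight} is the least
$m\geq1$ such that $\deg f\leq m$ and $\deg g\leq m-1$.

Let $\tau$ and $u$ be indeterminates, put $E=K(\tau)((u^{-1}))$, and let
$\deg$ denote the $u$-degree on $E$. Suppose the components of a Witt vector
$w$ over $E$ have negative degree. Then $\sum_{i\geq0}{\rm Frob}^i(w)$
converges, so $w$ lies in the image of ${\rm Frob}-1$. Hence, for $w\in E$ or
$w\in W_2(E)$, and for all $b\in E^\times$,
\begin{equation}
\label{E5}\tag{E3.1.2}
[w,b)=0\quad\text{if the components of $w$ have negative degree.}
\end{equation}

The next definition is an elementary substitute for Kato's refined Swan
conductor at infinity \cite{Ka}, which suggested it. No result of \cite{Ka}
is needed.

\begin{definition}
\label{def3.2}
Let $m\geq2$ and $c\in K$. A class $\alpha\in\Br(K[x])$ {\it has type
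$(m,c)$} if
$$\alpha(\xi+\varepsilon)-\alpha(\xi)=[c\,\xi^{m-1}\varepsilon,\,a)
\quad\text{in }\Br(E)$$
for all $\xi,\varepsilon\in E^\times$ such that $\deg\xi>0$ and
$\deg(\xi^{m-1}\varepsilon)\leq0$.
\end{definition}

The sum of classes of types $(m,c)$ and $(m,c')$ has type $(m,c+c')$. By
\eqref{E5}, a class of type $(m,c)$ has type $(m',0)$ for all $m'>m$.

\begin{lemma}
\label{lem3.3}
Let $m\geq 2$. Let $\alpha=[\omega]\in\Br(K[x])$, where
$\omega=f\frac{da}{a}+g\,dx$ has weight at most $m$. Let $b$ be the
coefficient of $x^m$ in $f$, and $b'$ that of $x^{m-1}$ in $g$.
\begin{enumerate}
\item[(1)]
The class $\alpha$ has type $(m,\,mb-\partial(b'))$.
\item[(2)]
If $mb=\partial(b')$, then $\alpha$ is represented by a form of weight less
than $m$.
\item[(3)]
For $c\in K$, the class $\theta_c=[(cx,0),a)$ has type $(p,c^p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi,\varepsilon$ as in Definition \ref{def3.2}. Among the monomials
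$\xi^i\varepsilon^j$ with $i\geq 0$, $j\geq1$ and $i+j\leq m$, all except
possibly $\xi^{m-1}\varepsilon$ have negative degree.

(1) Let $g^\partial$ be obtained by applying $\partial$ to the coefficients
of $g$. In $\Omega^1_E$,
\begin{align*}
\omega(\xi+\varepsilon)-\omega(\xi)-d\bigl(g(\xi)\varepsilon\bigr)
={}&\bigl(f(\xi+\varepsilon)-f(\xi)-g^\partial(\xi)\varepsilon\bigr)
\frac{da}{a}\\
&+\xi\bigl(g(\xi+\varepsilon)-g(\xi)-g'(\xi)\varepsilon\bigr)
\frac{d\xi}{\xi}\\
&+\varepsilon\bigl(g(\xi+\varepsilon)-g(\xi)\bigr)
\frac{d\varepsilon}{\varepsilon}.
\end{align*}
The three coefficients are $K$-linear combinations of the monomials above.
The monomial $\xi^{m-1}\varepsilon$ occurs only in the first, with
coefficient $mb-\partial(b')$. Now apply (B2) and \eqref{E5}.

(2) Consider $\omega_m=bx^m\frac{da}{a}+b'x^{m-1}dx$. If $p\nmid m$, then
$\omega_m=d(b'x^m/m)$, so it can be discarded. If $m=pl$, then
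$\partial(b')=0$. By \eqref{E4} we can write $b=b_0^p+\partial(b_1)$ and
$b'=b_2^p$. Then
$$\omega_m=d(b_1x^m)+(b_0x^l)^p\frac{da}{a}+(b_2x^l)^p\frac{dx}{x}.$$
By \eqref{E3}, this has the same class in $\Br(K(x))$ as
$b_0x^l\frac{da}{a}+b_2x^{l-1}dx$, which has weight at most $l<m$.

(3) Here $m=p$. Let $\Phi(X,Y)=((X+Y)^p-X^p-Y^p)/p\in{\mathbb Z}[X,Y]$. It is
homogeneous of degree $p$ and congruent to $X^{p-1}Y$ modulo $Y^2$. In
$W_2(E)$,
$$(c\xi+c\varepsilon,0)-(c\xi,0)=(c\varepsilon,0)+
(0,\Phi(c\xi,c\varepsilon)).$$
By (B3) and \eqref{E5},
$\theta_c(\xi+\varepsilon)-\theta_c(\xi)=[c^p\xi^{p-1}\varepsilon,a)$.
\end{proof}

Call $\alpha\in\Br(K[x])$ {\it self-similar} if $\alpha(Q)=\alpha$ for some
$Q\in K[x]$ with $\deg Q\geq2$ and $Q'\neq0$. If $\alpha$ is self-similar,
so are its multiples and its translates by constant classes.

\begin{lemma}
\label{lem3.4}
If a self-similar class $\alpha$ has type $(m,c)$, then $c=0$.
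\end{lemma}

\begin{proof}
Let $e=\deg Q$ and $e'=\deg Q'\geq 0$. Put
$$N=(m-1)e+e',\quad \eta=\tau u^{-N},\quad \xi=Q(u),\quad
\varepsilon=Q(u+\eta)-Q(u).$$
Since $N>m-1$, the type of $\alpha$ and \eqref{E5} give
$\alpha(u+\eta)=\alpha(u)$. By self-similarity,
$\alpha(\xi+\varepsilon)=\alpha(\xi)$.

Expand $\varepsilon=Q'(u)\eta+\sum_{i\geq2}Q_i(u)\eta^i$, where
$\deg Q_i\leq e-i$. The first term has degree $e'-N=-(m-1)e$. The other
terms have degree at most $e-2-2N$, which is less than $-N$ because
$N\geq e$. So $\xi^{m-1}\varepsilon$ equals $\lambda\tau$ plus terms of
negative degree, for some $\lambda\in K^\times$. Using the type of $\alpha$
again,
$$0=\alpha(\xi+\varepsilon)-\alpha(\xi)=[c\lambda\tau,a)\quad
\text{in }\Br(E).$$
If $c\neq0$, then $[c\lambda\tau,a)$ is a division algebra $\Delta$ of degree
$p$ over $K(\tau)$, by Lemma \ref{lem3.1}(1). Its extension to $E$ is the
division algebra $\Delta((u^{-1}))$, which is not split. Hence $c=0$.
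\end{proof}

\begin{proposition}
\label{pro3.5}
Every self-similar class in $\Br(K[x])$ has the form $\gamma+[cx,a)$ with
$\gamma\in\Br(K)$ and $c\in K$.
\end{proposition}

\begin{proof}
We may assume that the class $\alpha$ satisfies $\alpha(0)=0$. By (B1) its
order is a power of $p$.

Case 1: $p\alpha=0$. Write $\alpha=[\omega]$ with $\omega$ of least possible
weight $m$. If $m\geq2$, then Lemma \ref{lem3.3}(1,2) shows that $\alpha$
has type $(m,c)$ with $c\neq0$. This contradicts Lemma \ref{lem3.4}. So
$\omega=(bx+b_0)\frac{da}{a}+b'dx$. Subtracting $d(b'x)$ gives
$\alpha=[cx,a)+[b_0,a)$ with $c=b-\partial(b')$. Since $\alpha(0)=0$, we get
$\alpha=[cx,a)$.

Case 2: $p\alpha\neq0$. We show that this cannot happen. Replacing $\alpha$
by a multiple, we may assume that it has order $p^2$. By Case 1,
$p\alpha=[cx,a)=p\theta_c$ for some $c\neq0$. Hence
$\alpha=\theta_c+[\omega]$, and we choose $\omega$ of least possible weight
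$m$.

If $m>p$, then $\theta_c$ has type $(m,0)$, while $[\omega]$ has type
$(m,c')$ with $c'\neq0$. So $\alpha$ has type $(m,c')$. If $m\leq p$, apply
Lemma \ref{lem3.3}(1) with $p$ in place of $m$. It shows that $[\omega]$ has
type $(p,-\partial(b'))$ for some $b'\in K$. So $\alpha$ has type
$(p,c^p-\partial(b'))$, and $c^p\neq\partial(b')$ by \eqref{E4}. Both
possibilities contradict Lemma \ref{lem3.4}.
\end{proof}

We now return to cancellation.

\begin{proposition}
\label{pro3.6}
Suppose that \eqref{E1} is exceptional, and that $A$ and $B$ are Azumaya
algebras over $Z(A)=K[x]$ and $Z(B)=K[y]$, of classes $\alpha$ and $\beta$.
If $\alpha$ is constant, or if $[K:K^p]\leq p$, then $A\cong B$.
\end{proposition}

\begin{proof}
We have $R=A\otimes_{K[x]}C=B\otimes_{K[y]}C$. So $A$ and $B$ have the same
rank, and
\begin{equation}
\label{E6}\tag{E3.6.1}
\alpha(x)=\beta(y)\quad\text{in }\Br(C).
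\end{equation}
Setting $\us=0$ or $\ut=0$ shows that if one of $\alpha,\beta$ is constant,
then the other is the same constant. In that case $A\cong B$ by Lemma
\ref{lem3.1}(2). So assume that neither is constant. Then $[K:K^p]=p$ by
(B1).

We claim that $\alpha$ is self-similar. Write $x=X(y,\us)$. Let
$\pi:C\to K[u]$ be the $K$-algebra map with $\pi(x)=u$ and $\pi(t_i)=0$. Put
$y_0=\pi(y)$ and $\sigma_j=\pi(s_j)$, so that
$X(y_0,\sigma_1,\dots,\sigma_n)=u$.

The polynomial $X(y_0,\us)\in K[u][\us]$ has positive degree in $\us$. If
$y_0\notin K$, this holds because $\pi$ is injective on $K[y]$ and
$x\notin K[y]$. If $y_0\in K$, it holds because $X(y_0,\us)$ lies in
$K[\us]$ and takes the value $u$. The sets $\sigma_j+u^2K[u]$ are infinite,
so we can choose $\sigma_j'\in\sigma_j+u^2K[u]$ such that
$$Q:=X(y_0,\sigma_1',\dots,\sigma_n')\neq u.$$
Since $Q\equiv u$ modulo $u^2$, we have $\deg Q\geq2$ and $Q'\neq0$. Apply
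to \eqref{E6} the map $y\mapsto y_0$, $s_j\mapsto\sigma_j'$, and also the
map $\pi$. This gives $\alpha(Q)=\beta(y_0)=\alpha(u)$, proving the claim.

By symmetry $\beta$ is self-similar. By Proposition \ref{pro3.5},
$$\alpha=\gamma+[cx,a),\qquad\beta=\gamma'+[c'y,a),$$
and $c,c'\neq0$ because the classes are not constant. Let
$x_0=X(0,\dots,0)\in K$. Setting $y=0$ and $\us=0$ in \eqref{E6} gives
$\gamma'=\gamma+[cx_0,a)$. Hence the $K$-isomorphism $K[x]\to K[y]$ given by
$x\mapsto x_0+(c'/c)y$ carries $\alpha$ to $\beta$. Lemma \ref{lem3.1}(2)
now gives $A\cong B$.
\end{proof}

\section{Applications to the cancellation problem}
\label{sec4}

We begin with the positive results. The hypotheses of each pass to direct
factors of $A$. By Section 1, it is therefore enough in each case to prove
that $A\cong B$ when \eqref{E1} is exceptional.

\begin{theorem}
\label{thm4.1}
If ${\rm char}\,\Bbbk=0$, then every affine algebra $A$ of GK-dimension at
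most one is strongly cancellative.
\end{theorem}

\begin{proof}
Let \eqref{E1} be exceptional, and lift $x$ to $\xi\in Z(A)$. We first show
that $A$ is a finite $\Bbbk[\xi]$-module.

Let $P$ be a minimal prime of $A$. Then $P[\ut]$ is a minimal prime of $R$,
so it equals $P'[\us]$ for a minimal prime $P'$ of $B$. The center of
$R/P[\ut]$ is the domain $Z(A/P)[\ut]=Z(B/P')[\us]$. The natural map from
$Z(R)$ to this domain factors through $C$. The kernel of the map on $C$ is
a proper ideal that is extended both from $K[x]$ and from $K[y]$. It is zero
by Lemma \ref{lem1.6}(1).

So the image of $x$ is a transcendental element of $Z(A/P)$ that does not
lie in $Z(B/P')$. By Theorem \ref{thm1.2}, $Z(A/P)=L[w]$ for a field $L$.
This ring is affine, so $[L:\Bbbk]<\infty$. As $x$ maps to a nonconstant
polynomial in $w$, the ring $L[w]$ is finite over $\Bbbk[\xi]$. By Theorem
\ref{thm1.1}, so is $A/P$. Let $N$ be the prime radical of $A$. Then $A/N$
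embeds in the finite product of the $A/P$, so it too is finite over
$\Bbbk[\xi]$.

Choose a finitely generated $\Bbbk[\xi]$-submodule $M\subseteq A$ that
contains $1$ and a set of algebra generators, and satisfies $M+N=A$. Choose
a finitely generated submodule $W\subseteq N$ with $M^2\subseteq M+W$. Then
$\sum_{j\geq0}(MW)^jM$ contains $1$ and is stable under left multiplication
by $M$, so it equals $A$. The sum is finite because $N$ is nilpotent. Thus
$A$ is finite over $\Bbbk[\xi]$.

By Lemma \ref{lem2.1} and Proposition \ref{pro2.3}, $A$ is a polynomial
extension $D[\xi]$. By Lemma \ref{lem1.6}(2), $A\cong B$.
\end{proof}

\begin{theorem}
\label{thm4.2}
If ${\rm char}\,\Bbbk=p>0$ and $[\Bbbk:\Bbbk^p]\leq p$, then every affine
semiprime algebra $A$ of GK-dimension at most one is strongly cancellative.
\end{theorem}

\begin{proof}
Let \eqref{E1} be exceptional. The centers of $A$, $R$ and $B$ are reduced,
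so they are $K[x]$, $C$ and $K[y]$. By Theorem \ref{thm1.1}, $A$ is finite
over $K[x]$ and $[K:\Bbbk]<\infty$. In particular
$[K:K^p]=[\Bbbk:\Bbbk^p]\leq p$.

In a semiprime PI ring every nonzero ideal contains a nonzero central
element \cite{Ro}. Since $Z(A)$ is a domain, $A$ is prime. Hence $A$ is
torsion-free, and so free, over $K[x]$, and $A\otimes_{K[x]}K(x)$ is central
simple. It follows that $R$ is free of finite rank over $C$, and
$B\cong R/(\us)$ is free of finite rank over $K[y]$.

As in \cite[Proposition 4.10]{LWZ}, we compare the non-Azumaya loci. Let
$I\subseteq K[x]$ be generated by the determinant of the canonical map
$$A\otimes_{K[x]}A^{op}\to\End_{K[x]}(A),$$
and define $J\subseteq K[y]$ from $B$ in the same way. Both $IC$ and $JC$
equal the corresponding ideal for $R$ over $C$. Also $I\neq0$, because the
generic fiber is central simple. By Lemma \ref{lem1.6}(1), $I$ is the unit
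ideal, and then so is $J$. Thus $A$ and $B$ are Azumaya, and Proposition
\ref{pro3.6} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Let \eqref{E1} be exceptional. The center of $A$ and its nilradical are
graded, so $K[x]$ is an ${\mathbb N}$-graded domain. Its degree zero part is
finite dimensional and contains all units, so it is $K$. The ideal generated
by the elements of positive degree is therefore $(x-c)$ for some $c\in K$.
The element $x-c$ divides a nonzero homogeneous element, so it is
homogeneous, say of degree $d>0$. Replace $x$ by $x-c$ and lift it to
$\xi\in Z(A)\cap A_d$.

Take $\delta$ as in Lemma \ref{lem2.1}. For $a\in A_i$, let $\delta'(a)$ be
the component of $\delta(a)$ in $A_{i-d}$. Then $\delta'$ is a derivation
with $\delta'(\xi)=1$. It lowers degrees, so it is locally nilpotent. The
slice theorem \cite[Lemma 3.1]{BHHV} states that, in characteristic zero,
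such a derivation and central element give a polynomial extension
$A=(\ker\delta')[\xi]$. By Lemma \ref{lem1.6}(2), $A\cong B$.
\end{proof}

The following corollary proves \cite[Conjecture 0.4(2)]{TVZ} for connected
graded domains.

\begin{corollary}
\label{cor4.3}
Suppose ${\rm char}\,\Bbbk=0$. Every affine connected graded domain $A$ of
GK-dimension three that is not PI is strongly cancellative.
\end{corollary}

\begin{proof}
A domain of finite GK-dimension is Ore. For an affine non-PI Ore domain,
$\GKdim Z(A)\leq\GKdim A-2$ by \cite[Corollary 2]{SZ}. So Theorem
\ref{thm0.4} applies.
\end{proof}

We turn to the counterexamples. Let ${\rm char}\,\Bbbk=p>0$ and $q=p^2$. In
$\Bbbk[x,t]$ put
\begin{equation}
\label{E7}\tag{E4.3.1}
y=x+x^p+t^q,\qquad s=x+t^p-t.
\end{equation}
Then $t=y-s-s^p$ and $x=s+t-t^p$, so $\Bbbk[x,t]=\Bbbk[y,s]$. The use of
additive polynomials to defeat cancellation in GK-dimension one goes back to
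\cite[Section 4]{BHHV}.

\begin{proposition}
\label{pro4.4}
If $[\Bbbk:\Bbbk^p]>p$, then there is an Azumaya algebra of rank $p^4$ over
$\Bbbk[x]$ that is not cancellative.
\end{proposition}

\begin{proof}
Choose $a,b\in\Bbbk$ with $a\notin\Bbbk^p(b)$ and $b\notin\Bbbk^p(a)$. For
an element $f$ of a commutative algebra $S$, put
$$H_S(f)=[a^pf,a)\otimes_S[bf,b).$$
Let $g\in S$. Since $a^pg^q=(ag^p)^p$ and $bg^q=b(g^p)^p$, \eqref{E3} gives
$$[a^pf+a^pg^q,a)\cong[a^pf+ag^p,a)\cong[a^pf,a),\qquad
[bf+bg^q,b)\cong[bf,b).$$
Thus $H_S(f+g^q)\cong H_S(f)$. Let $A=H_{\Bbbk[x]}(x+x^p)$ and
$B=H_{\Bbbk[y]}(y)$. By \eqref{E7},
$$A[t]=H_{\Bbbk[x,t]}(x+x^p)\cong H_{\Bbbk[y,s]}(y)=B[s].$$

Suppose $B\cong A$. On centers the isomorphism is given by
$y\mapsto\lambda x+\mu$ with $\lambda,\mu\in\Bbbk$. So $A$ has the same
Brauer class as $H_{\Bbbk[x]}(\lambda x+\mu)$. By \eqref{E3}, the class of
$A$ is $[(a^p+a)x,a)+[bx,b)$. Subtracting,
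$$\bigl[((\lambda-1)a^p-a)x+\mu a^p,\ a\bigr)
+\bigl[(\lambda-1)bx+\mu b,\ b\bigr)=0.$$
Over $\Bbbk(a^{1/p})$ the first term vanishes and $b$ is not a $p$th power.
So $\lambda=1$ by Lemma \ref{lem3.1}(1). Over $\Bbbk(b^{1/p})$ the second
term vanishes and $a$ is not a $p$th power. There we get
$[-ax+\mu a^p,a)=0$, contradicting the same lemma.
\end{proof}

\begin{proposition}
\label{pro4.5}
Over every field of characteristic $p>0$ there is an affine commutative
algebra of dimension one that is not cancellative.
\end{proposition}

\begin{proof}
For an element $f$ of a commutative algebra $S$, put
$$F_S(f)=S[v,w]\big/\bigl((w^q-fv^q)+(v,w)^{q+1}\bigr).$$
The substitution $w\mapsto w+gv$ gives $F_S(f+g^q)\cong F_S(f)$ for
$g\in S$. Let $A=F_{\Bbbk[x]}(x+x^p)$ and $B=F_{\Bbbk[y]}(y)$. By
\eqref{E7}, $A[t]\cong B[s]$.

Grade $A$ and $B$ by total degree in $v,w$. Each is then its own associated
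graded ring with respect to the powers of its nilradical $(v,w)$. So if
$B\cong A$, there is a graded isomorphism $B\to A$. It has the form
$$y\mapsto\lambda x+\mu,\qquad w\mapsto g_1w+g_2v,\qquad
v\mapsto g_3w+g_4v,$$
where $\lambda\in\Bbbk^\times$, $\mu\in\Bbbk$, $g_i\in\Bbbk[x]$ and
$g_1g_4-g_2g_3\neq0$. The degree $q$ part of $A$ is free over $\Bbbk[x]$ on
the monomials other than $w^q$. So the relation $w^q=yv^q$ of $B$ yields
$$g_1^q(x+x^p)+g_2^q=(\lambda x+\mu)\bigl(g_3^q(x+x^p)+g_4^q\bigr).$$
Expand both sides in the basis $1,x,\dots,x^{q-1}$ of $\Bbbk[x]$ over
$\Bbbk[x^q]$, noting that $p+1<q$. The coefficient of $x^{p+1}$ gives
$g_3=0$. The coefficient of $x^p$ then gives $g_1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm0.2} and \ref{thm0.3}]
In both theorems (2) clearly implies (1). That (3) implies (2) follows from
Theorems \ref{thm4.1} and \ref{thm4.2}. An Azumaya algebra over $\Bbbk[x]$
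is affine and prime of GK-dimension one. So (1) implies (3) in Theorem
\ref{thm0.2} by Proposition \ref{pro4.4}. In Theorem \ref{thm0.3}, (1)
implies (3) by Proposition \ref{pro4.5}.
\end{proof}

\section{Examples, remarks and questions}
\label{sec5}

According to \cite[Conjecture 2.10]{BHHV}, an affine noetherian domain over
an uncountable algebraically closed field of characteristic zero should be
cancellative whenever its center is affine and cancellative. Here is a
counterexample. It uses the extra variable to correct a determinant, a
device familiar from commutative examples such as \cite{DMP}.

\begin{example}
\label{ex5.1}
Let $\Bbbk$ be algebraically closed of characteristic zero. The algebra
$S=\Bbbk[z,x]$ is cancellative \cite{Fu,MS}. For $\lambda\in\{1,2\}$, let
$I_\lambda\subseteq S$ be the ideal of the set
$$\Sigma_\lambda=\{(0,0),\,(0,1),\,(1,0),\,(1,\lambda)\}$$
in the $(z,x)$-plane. Form the Rees algebra and its Ore extension
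$$T_\lambda=\bigoplus_{j\geq0}I_\lambda^j\tau^j\subseteq S[\tau],\qquad
A_\lambda=T_\lambda\Bigl[h;\ z(z-1)\,\tau\frac{\partial}{\partial\tau}
\Bigr].$$
Then $A_\lambda$ is an affine noetherian domain in which $S$ is central.
Inverting the nonzero elements of $S$ gives the enveloping algebra of the
nonabelian two-dimensional Lie algebra over $\Bbbk(z,x)$. The center of that
algebra is $\Bbbk(z,x)$. Hence $Z(A_\lambda)=S$.

First we show that $A_1[t]\cong A_2[t]$. Write ${\rm diag}(2,1/2)$ as a
product of elementary matrices, and multiply the off-diagonal entry of each
factor by $z$. This gives $M(z)\in SL_2(\Bbbk[z])$ with $M(0)=1$ and
$M(1)={\rm diag}(2,1/2)$. Letting $M(z)$ act on $(x,t)$ defines an
automorphism of ${\mathbb A}^3$ that fixes $z$ and carries
$\Sigma_1\times{\mathbb A}^1$ onto $\Sigma_2\times{\mathbb A}^1$. The
corresponding $\Bbbk[z]$-automorphism of $S[t]$ takes $I_2[t]$ onto
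$I_1[t]$. Fixing $\tau$ and $h$, it extends to an isomorphism
$A_2[t]\to A_1[t]$.

Next we show that $A_1\not\cong A_2$. Let ${\mathfrak m}\subseteq S$ be the
ideal of a point $P$. The fiber $T_\lambda/{\mathfrak m}T_\lambda$ is a
polynomial ring in two variables if $P\in\Sigma_\lambda$, and in one
variable otherwise. So $A_\lambda/{\mathfrak m}A_\lambda$ has GK-dimension
three exactly when $P\in\Sigma_\lambda$. It is commutative exactly when $P$
lies on one of the lines $z=0$ and $z=1$.

An isomorphism would thus induce an automorphism of the plane that permutes
these two lines and carries $\Sigma_1$ onto $\Sigma_2$. Such an automorphism
sends $z$ to $z$ or $1-z$. It therefore sends $x$ to $cx+g(z)$ with
$c\in\Bbbk^\times$, and multiplies differences of $x$-coordinates along both
lines by $c$. Comparing $\Sigma_1$ with $\Sigma_2$ gives both $c=\pm1$ and
$c=\pm2$, which is impossible.
\end{example}

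\begin{remark}
\label{rem5.2}
Let $\Bbbk$ be any field of characteristic $p>0$.
\begin{enumerate}
\item[(1)]
An affine prime algebra of GK-dimension one whose PI-degree is prime to $p$
is strongly cancellative. Indeed, the reduction to Azumaya algebras in
Theorem \ref{thm4.2} works over every field. The class $\alpha-\alpha(0)$ is
killed by the PI-degree and, by (B1), by a power of $p$. So $\alpha$ is
constant and Proposition \ref{pro3.6} applies.
\item[(2)]
Theorem \ref{thm0.4} fails over $\Bbbk$. The algebra $B$ of Proposition
\ref{pro4.5} is connected graded, with $\deg v=1$, $\deg w=2$ and
$\deg y=q$.
\end{enumerate}
\end{remark}

By Proposition \ref{pro1.7} and Lemma \ref{lem1.6}(2), a positive answer to
the next question would prove \cite[Conjecture 0.4(1)]{TVZ} in full.

\begin{question}
\label{que5.3}
Let ${\rm char}\,\Bbbk=0$ and let $A$ be affine, noetherian and prime. If
\eqref{E1} is exceptional, must $A$ be a polynomial extension $D[x]$?
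\end{question}

The algebras of Proposition \ref{pro4.4} are noetherian of global dimension
one and Krull dimension one. This suggests the following form of
\cite[Question 0.8]{LWZ}.

\begin{question}
\label{que5.4}
In characteristic zero, is every noetherian algebra of global dimension one,
or of Krull dimension one, strongly cancellative?
\end{question}

\end{document}
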